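# Symmetry decides whether the shearless curve becomes an attractor in the dissipative Labyrinthic map

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work indicates that dissipation turns the shearless curve of the Labyrinthic map into an attractor with the same frequency, whatever the parity of the harmonic $\eta$. We replace this observation by an exact criterion. At any perturbation amplitude, a smooth Diophantine invariant curve continues to an attracting circle under weak dissipation if and only if its action is zero. For odd $\eta$, this proves the existence of the shearless attractor and gives its first-order frequency shift. For every even $\eta$, the conclusion is the opposite. Outside a finite set of frequencies modulo one, which contains no algebraic irrational and no irrational at all when $\eta=2$, the shearless curve has action of exact order $b^{\eta+1}$ at small amplitude $b$. Weakly damped orbits drift across it, and the curves that do become attractors have nonzero shear.

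> Non-twist maps have a robust transport barrier, the shearless curve, on which the winding number is stationary. When friction is added, an attracting curve appears nearby, and it is usually regarded as the same barrier. This study shows that friction selects a curve by the area under it, not by its shear. The two conditions agree when the map has a spatial symmetry. Without that symmetry, they generally select different curves.

## I. Introduction

Area-preserving maps that violate the twist condition describe zonal flows and magnetic fields with reversed shear. Their simplest model is the standard non-twist map [1]. The Labyrinthic map (LM) adds a second harmonic $\eta$ to its perturbation [2]. In the conservative setting, the persistence of shearless curves is covered by the KAM theories of Refs. [3,4].

With dissipation, simulations show an attracting curve near the shearless one, called the shearless attractor [5–7]. Souza, Egydio de Carvalho, Viana, and Caldas [8] studied it in the dissipative Labyrinthic map (DLM). They concluded that the shearless curve turns into this attractor for both parities of $\eta$, and that the attractor keeps the conservative frequency while it is quasi-periodic.

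The available rigorous results address different questions. Dissipative KAM theorems construct tori of prescribed frequency by adjusting a drift parameter or a counterterm [9,10]. Normal forms combined with normal hyperbolicity give attracting circles for twist maps, a strategy due to Chenciner [11] and developed by Massetti [12]; see also Ref. [13]. The closest work on non-twist maps is by Calleja, Canadell, and Haro [14]. They define non-twist circles at fixed dissipation and compute them in symmetric and non-symmetric families, using an additional parameter. To our knowledge, none of these works decides whether a given shearless curve is a limit of attractors.

In this study, we answer that question for the DLM. We prove a selection criterion, following the strategy of Refs. [11,12] but without twist or smallness assumptions on the conservative map. Our main result is the parity dichotomy that follows from it. The first conclusion of Ref. [8] holds for odd $\eta$ and fails for every even $\eta$. The equality of frequencies holds only in the limit of zero dissipation.

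The paper is organized as follows. Section II defines action and shear, and Sec. III proves the criterion. Section IV treats odd $\eta$. Section V constructs the invariant curves at small amplitude and computes the frequency shift. Section VI treats even $\eta$, and Sec. VII concludes.

## II. Action and shear in the LM

With the primary resonances at $I=\pm1$, as in Ref. [8], the DLM is the map $F_\gamma$ given by

$$
I_{n+1}=(1-\gamma)I_n-b\,g(2\pi\theta_n),\qquad 
\theta_{n+1}=\theta_n+a(1-I_{n+1}^2)\ \bmod 1, \tag{1}
$$

where $g(\phi)=\sin\phi+\sin\eta\phi$ and $\eta\ge2$ is an integer. The LM is $F_0$.

A number $\omega$ is Diophantine with constants $(\kappa,d)$ if $|q\omega-p|\ge\kappa q^{-d}$ for all integers $p$ and $q\ge1$. For a periodic function $h$, we write $\langle h\rangle$ for its mean and $h_\pm$ for its shifts by $\pm\omega$ times the period. If $e$ is smooth and $\langle e\rangle=0$, the equation $h_+-h=e$ has a unique smooth solution of zero mean. In the supremum norm on complex strips, this solution satisfies $\|h\|_{s-\delta}\le C\delta^{-d-1}\|e\|_s$.

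A *rotational circle* is a simple closed curve that winds once around the cylinder. A *KAM curve* is a rotational circle $\Gamma$ given by a smooth embedding $K(x)=(\theta(x),I(x))$, $x\in\mathbb R/\mathbb Z$, such that $F_0\circ K=K_+$ with Diophantine winding number $\omega$. It need not be a graph, so meanders are included.

The *action* of a rotational circle $C$ is the signed area under it, $A(C)=\oint_C I\,d\theta$. The form $F_\gamma^*(I\,d\theta)-(1-\gamma)I\,d\theta$ is exact, so

$$
A(F_\gamma C)=(1-\gamma)A(C). \tag{2}
$$

Disjoint rotational circles have different actions. Two KAM curves that meet coincide, because the orbit of a common point is dense in both. Hence **the LM has at most one KAM curve of any given action**.

To define the shear, take a vector field $N=(N^\theta,N^I)$ along $\Gamma$ with $\det(K',N)=1$. Area preservation gives $DF_0N=N_++tK'_+$ for some function $t$. Replacing $N$ by $N+hK'$ adds $h-h_+$ to $t$. Thus $\tau=\langle t\rangle$ does not depend on $N$, and we can choose $N$ so that

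$$
DF_0N=N_++\tau K'_+ . \tag{3}
$$

We call $\tau$ the *shear*, and $\Gamma$ is *shearless* if $\tau=0$. Lemma 1 below identifies $\tau$ with the slope of the winding number profile as a function of the action.

## III. Dissipative Labyrinthic map

By Eq. (2), an invariant rotational circle of the DLM has zero action. We now show that this classical obstruction is the only one.

**Theorem 1.** *Let $a,b$ be arbitrary, and let $\Gamma$ be a KAM curve with winding number $\omega$ and action $A$. Fix $k\ge1$ and $0<\varepsilon<1/2$, and let $U_\gamma$ be the $\gamma^\varepsilon$-neighborhood of $\Gamma$.*

*(a) If $A\ne0$, some fixed neighborhood of $\Gamma$ contains no invariant rotational circle of $F_\gamma$ for any $\gamma\in(0,1)$. For small $\gamma>0$, every orbit starting in $U_\gamma$ leaves it, so $U_\gamma$ contains no attractor of any kind.*

*(b) If $A=0$, then for all small $\gamma>0$ there is a normally hyperbolic invariant circle $\Gamma_\gamma$ that attracts all of $U_\gamma$. It is $O(\gamma)$-close to $\Gamma$ in $C^k$, and its winding number is*

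$$
\rho(\gamma)=\omega+\rho_1\gamma+O(\gamma^2),\qquad \rho_1=\langle I\,N^\theta\rangle . \tag{4}
$$

*(c) If $A=0$ and $\rho_1\neq0$, the set of $\gamma>0$ for which the motion on $\Gamma_\gamma$ is quasi-periodic has Lebesgue density one at $\gamma=0$.*

The proof uses a normal form. We give weight 1 to the transverse displacement from $\Gamma$ and weight 2 to $\gamma$. The symbol $O_L$ denotes a smooth function whose Taylor expansion in these two variables has no terms of weight below $L$.

**Lemma 1.** *For every $L$ there are coordinates $(x,y)$ near $\Gamma$, smooth in $\gamma$, such that $(x,A)$ is the point $K(x)$ when $\gamma=0$, and $F_\gamma$ reads*

$$
\bar x=x+\Omega(y,\gamma)+O_L,\qquad \bar y=(1-\gamma)y+O_L. \tag{5}
$$

*Here $\Omega=\omega+\tau(y-A)+O_2$. If $A=0$, then $\partial_\gamma\Omega(0,0)=\rho_1$.*

*Proof.* Start with the chart $K(x)+zN(x)$. Along $\Gamma$,

$$
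(0,-I)=\delta_1K'+\delta_2N,\qquad \delta_1=IN^\theta,\qquad \delta_2=-I\theta',
$$

and $\langle\delta_2\rangle=-A$. Since $F_\gamma(\theta,I)=F_0(\theta,I-\gamma I)$, Eq. (3) gives

$$
\bar x=x+\omega+\tau z+\gamma(\delta_1+\tau\delta_2)+O(z^2)+O_3,\qquad 
\bar z=z+\gamma\delta_2+O(z^2)+O_3 .
$$

Suppose that, for some $j\ge2$,

$$
\bar x=x+\Omega+P+O_{j+1},\qquad \bar z=Z+R+O_{j+1},
$$

where $\Omega=\omega+\tau z+O_2$ and $Z=z+O_2$ do not depend on $x$, and $P,R$ are homogeneous of weight $j$. Choose $\chi,\xi$ of weight $j$ and zero mean with

$$
\chi_+-\chi=\langle R\rangle-R,\qquad \xi_+-\xi=\langle P\rangle-P+\tau\chi .
$$

The change $(x,z)\mapsto(x+\xi,z+\chi)$ replaces $P,R$ by their means, up to $O_{j+1}$. After finitely many steps, the map is $(x+\Omega,Z)+O_L$.

Let $\mathcal A(z,\gamma)$ be the action of a level circle of the final coordinate $z$. Since $\det(K',N)=1$ and $\langle\chi\rangle=0$,

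$$
\mathcal A=A+z+O(z^2,\gamma z,\gamma^2).
$$

The image of the level $z$ differs from the level $Z$ by $O_L$. Equation (2) therefore gives $\mathcal A(Z,\gamma)=(1-\gamma)\mathcal A(z,\gamma)+O_L$, and the coordinate $y=\mathcal A(z,\gamma)$ yields Eq. (5). When $A=0$, the coefficient of $\gamma$ in $\Omega$ is $\langle\delta_1+\tau\delta_2\rangle=\rho_1$. ∎

*Proof of Theorem 1.* Choose $L\ge4/\varepsilon$. The set $U_\gamma$ lies in a strip $|y-A|\le C\gamma^\varepsilon$, on which the remainders in Eq. (5) are $O(\gamma^4)$.

(a) Rotational circles near $\Gamma$ have nonzero action, so they are not invariant. In the strip, $\bar y-y=-\gamma A(1+o(1))$. Every orbit therefore drifts out of it.

(b) In the strip, $|\bar y|\le(1-\gamma)|y|+O(\gamma^4)$. Orbits remain there and eventually satisfy $y=O(\gamma^3)$.

Write $\gamma=s/n$, with $n$ a large integer and $s\in[1,2]$, and set $y=v/n^2$. Every orbit of the strip enters the forward-invariant annulus $|v|\le1$. On this annulus,

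$$
F_\gamma(x,v)=\big(x+\Omega(0,s/n),\,(1-s/n)v\big)+O(n^{-2})
$$

in $C^k$, jointly in $(x,v,s)$. The first $n$ iterates of the leading term have uniformly bounded derivatives. The discrete Gronwall inequality then gives

$$
F_\gamma^n(x,v)=(x+n\omega+\rho_1s,\ e^{-s}v)+O(1/n) \tag{6}
$$

in the same norm.

We use the persistence theorem for normally hyperbolic manifolds [15]. A compact invariant manifold whose normal contraction dominates the $k$-th power of its tangential rates persists under $C^k$-small perturbations, as a $C^k$-close manifold attracting a fixed neighborhood. For the leading map in Eq. (6), with $s$ as an additional constant coordinate, the manifold $v=0$ has this property for every $k$, uniformly in $n\omega\bmod1$.

Thus $F_\gamma^n$ has an invariant graph $v=\psi(x,s)$ that attracts the annulus, and $\psi\to0$ in $C^k$ as $n\to\infty$. The graph is the maximal invariant set of the annulus, so it is also invariant under $F_\gamma$. We call it $\Gamma_\gamma$. On it, $y=o(\gamma^2)$ and $\bar x-x=\Omega(0,\gamma)+O(\gamma^2)$. The coordinates depend smoothly on $\gamma$, which proves (b).

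(c) We follow Herman's measure argument [16]. On $\Gamma_\gamma$, the map $F_\gamma^n$ induces a circle diffeomorphism

$$
h_s(x)=x+n\omega+\rho_1s+o(1)
$$

in $C^k$, jointly in $(x,s)$. Let $r(s)$ be its rotation number, and let $\mathcal D$ be the Diophantine class $(\kappa,2)$.

The local linearization theorem [17] states the following for $k$ large enough. A circle diffeomorphism with rotation number in $\mathcal D$ that is sufficiently $C^k$-close to a rotation is conjugate to a rotation by a map $C^1$-close to the identity. If $r(s)\in\mathcal D$, comparing $h_{s'}$ with $h_s$ in the linearizing coordinate gives

$$
|r(s')-r(s)|\le(|\rho_1|+o(1))\,|s'-s| .
$$

The continuous function $r$ covers an interval of length $|\rho_1|-o(1)$, of which $\mathcal D$ omits a set of measure $O(\kappa)$. Hence $r^{-1}(\mathcal D)$ has measure at least $1-O(\kappa)-o(1)$ in $[1,2]$. For these $s$, the map $F_\gamma$ commutes with an irrational rotation on $\Gamma_\gamma$, so it is itself such a rotation. Letting $n\to\infty$ and then $\kappa\to0$ proves (c). ∎

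## IV. The shearless attractor for odd $\eta$

For odd $\eta$, the LM commutes with $S(\theta,I)=(\theta+\tfrac12,-I)$. It is also reversed by the involution

$$
T(\theta,I)=\big(\tfrac12+a(1-I^2)-\theta,\,-I\big),
$$

that is, $TF_0T=F_0^{-1}$. The two fixed points of $T$ are the indicator points $(a/2\pm1/4,0)$. The link between these points, the symmetry, and the shearless curve goes back to Refs. [18,19]. We connect them to the action.

**Theorem 2.** *Let $\eta$ be odd and $a,b$ arbitrary. For a KAM curve $\Gamma$, the following are equivalent:*

1. *$A(\Gamma)=0$;*
2. *$S\Gamma=\Gamma$;*
3. *$\Gamma$ contains the indicator points $(a/2\pm1/4,0)$.*

*Such a curve is shearless. For all small $\gamma>0$ it continues to the attractor of Theorem 1(b), whose basin contains $\Gamma$ and hence both indicator points.*

*Proof.* The curves $S\Gamma$ and $T\Gamma$ are KAM curves of action $-A(\Gamma)$. By uniqueness, each equals $\Gamma$ exactly when $A(\Gamma)=0$. If $\Gamma$ contains a fixed point of $T$, it meets $T\Gamma$ and so equals it. Conversely, if $T\Gamma=\Gamma$, then $T$ reverses the orientation of $\Gamma$ and has two fixed points on it. This proves the equivalences.

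On $\Gamma$, the map $S$ commutes with an irrational rotation, so $S\circ K(x)=K(x+c)$ for some $c$. The field $\tilde N(x)=-DS\,N(x-c)$ satisfies $\det(K',\tilde N)=1$ and

$$
DF_0\tilde N=\tilde N_+-\tau K'_+ .
$$

The shear does not depend on the chosen field, so $\tau=-\tau=0$. Theorem 1(b) gives the remaining claims. ∎

For weak dissipation, Theorem 2 justifies starting orbits at these indicator points, as is done in Ref. [8]. It applies at every amplitude at which the symmetric curve is smooth and Diophantine.

## V. Invariant curves at small amplitude

Fix a Diophantine $\omega>0$, and put $\alpha=2\pi\omega$, $\phi=2\pi x$, $\mu=2\pi a$, and $\beta=\sqrt\mu\,b$. We look for curves

$$
2\pi\theta=\phi+u(\phi),\qquad I=w_-(\phi)/\sqrt\mu ,
$$

where $u,w$ are $2\pi$-periodic and solve, for some constant $Q$,

$$
u_+-u+w^2-Q=0,\qquad w-w_-+\beta g(\phi+u)=0, \tag{7}
$$

$$
\langle u\rangle=0,\qquad \langle w_-(1+u')\rangle=Y. \tag{8}
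$$

Substitution in Eq. (1) shows that such a curve has action $A=Y/\sqrt\mu$ and satisfies

$$
F_0\circ K=K_++(\lambda,0),\qquad 2\pi\lambda=\mu-\alpha-Q . \tag{9}
$$

It is therefore a KAM curve when $\mu=\alpha+Q$.

**Lemma 2.** *Equations (7) and (8) have a solution $(u,w,Q)$ that is real analytic in $(\phi,Y,\beta)$ for small $Y,\beta$ and equals $(0,Y,Y^2)$ at $\beta=0$. Its complex domain and its bounds depend only on $g$ and the Diophantine constants.*

This is an instance of KAM theory with a counterterm [4]. We include a proof, using the Newton method of Ref. [20].

*Proof.* For an approximate solution with $u,u',w$ small, let $e_1,e_2$ be the left sides of Eq. (7), and let $\ell=1+u'$. Integration by parts gives $\langle\ell e_2\rangle=\langle w'e_1\rangle$. Make the corrections $\delta u=\ell\xi$, $\delta w=w'\xi+\zeta/\ell$, and $\delta Q$, where $\xi,\zeta$ have zero mean and solve

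$$
\zeta-\zeta_-=-\ell e_2-w'_-(\delta Q-e_{1,-}),\qquad 
\xi_+-\xi=\frac{\delta Q-e_1-2w\zeta/\ell}{\ell_+}.
$$

The first right side has zero mean by the identity above. The mean of the second is affine in $\delta Q$, with slope close to 1, and we choose $\delta Q$ to cancel it.

Using $e_1'=\ell_+-\ell+2ww'$ and $e_2'=w'-w'_-+\beta g'(\phi+u)\ell$, the new errors are

$$
\xi e_1'+(\delta w)^2,\qquad 
\xi e_2'-\frac{\zeta_-e'_{1,-}}{\ell\,\ell_-}+O\big((\delta u)^2\big).
$$

After losing a width $\delta$ of the strip, the corrections are bounded by $C\delta^{-p}\|e\|$ and the new errors by $C\delta^{-p}\|e\|^2$, where $p$ depends only on $d$.

Start from $(0,c,c^2)$, with error $O(\beta)$, on the strip of width 1, and take $\delta_j=2^{-j-2}$. The errors obey $\epsilon_{j+1}\le C^{j+1}\epsilon_j^2$. The iteration thus converges uniformly for small complex $(c,\beta)$, with total correction $O(\beta)$, which preserves the smallness assumption. Finally, a shift of $\phi$ gives $\langle u\rangle=0$, and $Y=c+O(\beta)$ can replace $c$ as a parameter. ∎

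The Taylor coefficients of the solution are determined recursively. At each order in $\beta$, the second equation of (7) gives the oscillating part of $w$, Eq. (8) gives its mean, and the first equation of (7) gives $Q$ and $u$. Writing

$$
Q=\sum Q_{ij}Y^i\beta^j ,
$$

we obtain three properties.

- **(i)** Each $Q_{ij}$ is a rational function of $e^{i\alpha}$ with coefficients in $\mathbb Q(i)$ and no poles on the unit circle except at roots of unity.
- **(ii)** $Q(-Y,-\beta)=Q(Y,\beta)$, by the symmetry $(w,Y,\beta)\mapsto-(w,Y,\beta)$.
- **(iii)** The harmonics present at order $\beta^j$ are sums of $j$ elements of $\{\pm1,\pm\eta\}$. In particular, $Q_{ij}=0$ unless such a sum can vanish.

To find the shear, differentiate Eq. (9) in $A$ at fixed $a,b$, at a point where $\lambda=0$. Write $\partial_AK=p_1K'+p_2N$. Then $\langle p_2\rangle=1$, because $A$ is the action. Since $(1,0)=N^IK'-I'N$, we get

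$$
p_2-p_{2,+}=-\lambda_AI'_+,\qquad p_1-p_{1,+}+\tau p_2=\lambda_AN^I_+ , \tag{10}
$$

where $\lambda_A=\partial_A\lambda$. Averaging the second equation gives

$$
\tau=-\frac{\sqrt\mu}{2\pi}\,\langle N^I\rangle\,\partial_YQ , \tag{11}
$$

and $\langle N^I\rangle\to1$ as $(Y,\beta)\to0$. **The shearless curves are thus the critical points of $Q$ in $Y$, whereas dissipation selects $Y=0$.**

**Corollary 1.** *For any $\eta\ge2$ and small $b$, there is $a_0(b)=\omega+O(b^2)$ at which the LM has a KAM curve of winding number $\omega$ and zero action. For this curve,*

$$
\rho_1=-\frac{\omega b^2}{8}\left(\frac1{\sin^2\pi\omega}+\frac1{\sin^2\pi\eta\omega}\right)+O(b^3). \tag{12}
$$

*For small $b\ne0$, its attractor is therefore quasi-periodic for a set of $\gamma$ of density one at zero, and $\rho(\gamma)<\omega$ for all small $\gamma>0$.*

*Proof.* Take $Y=0$ and $\mu=\alpha+Q(0,\beta)$. With $s_k=2\sin(k\alpha/2)$, the first-order solution is

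$$
w=Y+\beta\sum_{k=1,\eta}\frac{\cos k(\phi+\alpha/2)}{s_k},\qquad 
u=-2Y\beta\sum_{k=1,\eta}\frac{\sin k\phi}{s_k^2}. \tag{13}
$$

By (ii) and (iii), $\lambda_A=O(b^3)$. Equation (10) then gives $N=\partial_AK+cK'+O(b^3)$ for some constant $c$. The term $cK'$ contributes $cA=0$ to Eq. (4). Hence

$$
\rho_1=\frac{\langle w_-\partial_Yu\rangle}{2\pi}+O(b^3)=-\frac{\beta^2}{4\pi}\sum_{k=1,\eta}s_k^{-2}+O(b^3),
$$

which is Eq. (12). ∎

## VI. Failure of the shearless attractor for even $\eta$

Let $\eta=2m$, and define $c_\eta(\omega)=Q_{1,\eta+1}$.

**Theorem 3.** *The function $c_\eta$ has finitely many zeros modulo one, and none is an algebraic irrational. For $\eta=2$,*

$$
c_2(\omega)=\frac{3\,(4\cos^2\pi\omega-1)}{64\cos^2\pi\omega\,\sin^4\pi\omega}, \tag{14}
$$

*which vanishes at no irrational $\omega$. Let $\omega>0$ be Diophantine with $c_\eta(\omega)\ne0$. Then the following hold for small $b\neq0$.*

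*(a) At a value $a_*(b)=\omega+O(b^2)$, the LM has a shearless KAM curve of winding number $\omega$, depending analytically on $b$, with action*

$$
A_*(b)=-\tfrac12(2\pi\omega)^{\eta/2}\,c_\eta(\omega)\,b^{\eta+1}+O(b^{\eta+3})\neq0 . \tag{15}
$$

*This curve is not a limit of invariant circles of the DLM, and weakly damped orbits drift across it.*

*(b) The curve of Corollary 1, which is a limit of attractors, has shear $\tau=2\omega A_*(b)(1+o(1))\ne0$.*

*(c) For uncountably many $b$ accumulating at zero, the map with $a=a_*(b)$ also has a KAM curve of zero action and nonzero shear. The circles $\Gamma_\gamma$ converge to this second curve, which is disjoint from the shearless one.*

The main difficulty is to exclude cancellation in $c_\eta$ for all even $\eta$ at once. We do so by computing its pole at $\omega=0$, where the problem becomes integrable.

**Lemma 3.** *Let $g=G'$, where $G$ is any real trigonometric polynomial with zero mean. Suppose that $n=2m+1$ is the least odd integer for which $M=\langle G^n\rangle\ne0$. Put $C_m=\binom{3m}{m}/(2m+1)$ and $\Lambda=3^{-m}C_mM$. Then, as $\alpha\to0$,*

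$$
Q_{1n}=-9m(m+1)\,\Lambda\,\alpha^{-3m-1}\big(1+O(\alpha)\big). \tag{16}
$$

*Proof.* Rescale $(w,Y,Q,\beta)$ by the factors $(\alpha^{1/2},\alpha^{1/2},\alpha,\alpha^{3/2})$. The differences in Eq. (7) become difference quotients with step $\alpha$. Each order of the recursion involves finitely many harmonics, and on each of them $(e^{ik\alpha}-1)/\alpha=ik+O(\alpha)$. It follows that

$$
Q_{ij}=\alpha^{1-(i+3j)/2}\big(\hat Q_{ij}+O(\alpha)\big),
$$

where $\hat Q$ solves the limiting problem

$$
\vartheta'=P-w^2,\qquad w'=-\beta G'(\vartheta),\qquad \langle w\vartheta'\rangle=Y,
$$

with $\vartheta=\phi+u$ and $P=1+\hat Q$.

This is the flow of $H=Pw-w^3/3+\beta G(\vartheta)$. On the level $H=E$, we have $w=X(E-\beta G)$, where Lagrange inversion gives

$$
X(t)=\sum_{j\ge0}\frac{C_j\,t^{2j+1}}{3^jP^{3j+1}} .
$$

Let $J(E,P,\beta)$ be the mean of $X(E-\beta G(\vartheta))$ over $\vartheta$. The orbit has action $J$ and period $2\pi\,\partial_EJ$. Thus $E$ and $P$ are determined by

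$$
J=Y,\qquad \partial_EJ=1 . \tag{17}
$$

At $(E,P,\beta)=(0,1,0)$, the Jacobian of this system in $(E,P)$ is $\mathrm{diag}(1,-1)$. At $\beta=0$, its solution is $P=1+Y^2$, $E=Y+O(Y^3)$.

The first odd power of $\beta$ in $J$ is $\beta^n$. At $P=1$, its coefficient is

$$
-\frac{M}{n!}X^{(n)}(E)=-\Lambda\left[1+\tfrac12(3m+1)(3m+2)E^2+O(E^4)\right].
$$

Here we used $(2m+3)(2m+2)C_{m+1}=3(3m+1)(3m+2)C_m$.

The solution of Eq. (17) is therefore even in $\beta$ below order $n$, and its coefficients $E_n,P_n$ of $\beta^n$ solve the system linearized at $\beta=0$. Up to $O(Y^2)$, this system is

$$
E_n-YP_n=\Lambda,\qquad 2YE_n-P_n=(3m+1)(3m+2)\Lambda Y .
$$

Hence $P_n=-9m(m+1)\Lambda Y+O(Y^2)$, which proves Eq. (16). ∎

*Proof of Theorem 3.* Consider a vanishing sum of an odd number of elements of $\{\pm1,\pm\eta\}$. Since $\eta$ is even, the sum contains an even number of terms $\pm1$, and so an odd number of terms $\pm\eta$. The latter add up to a nonzero multiple of $\eta$. The sum therefore has at least $\eta+1$ terms. By (ii) and (iii),

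$$
\partial_YQ(0,\beta)=c_\eta\,\beta^{\eta+1}+O(\beta^{\eta+3}). \tag{18}
$$

The same count applies to the odd moments of $G=-\cos\phi-\eta^{-1}\cos\eta\phi$. They vanish below order $\eta+1$, and

$$
\langle G^{\eta+1}\rangle=-\frac{\eta+1}{\eta}\,\langle\cos^\eta\phi\,\cos\eta\phi\rangle=-\frac{\eta+1}{\eta\,2^{\eta}} .
$$

Lemma 3 now gives

$$
c_\eta\sim\frac92\,(m+1)\binom{3m}{m}12^{-m}\,\alpha^{-3m-1}\qquad(\alpha\to0). \tag{19}
$$

By (i), $c_\eta$ is a nonzero rational function of $e^{2\pi i\omega}$ with algebraic coefficients. It has finitely many zeros modulo one, and $e^{2\pi i\omega}$ is algebraic at each of them. The Gelfond–Schneider theorem [21] implies that $e^{2\pi i\omega}=(-1)^{2\omega}$ is transcendental when $\omega$ is an algebraic irrational. No such $\omega$ is a zero.

For $\eta=2$, write $w(\phi)=v(\phi+\alpha/2)$ and $c=\cos(\alpha/2)$, so that $s_2=2cs_1$. Subscripts $ij$ denote coefficients of $Y^i\beta^j$. Equation (13) gives $v_{01}$ and $u_{11}$, while $u_{01}=v_{11}=v_{02}=0$. The next step of the recursion gives

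$$
u_{02}=-\frac{\sin\phi+\frac12\sin2\phi}{s_1^2s_2}+\cdots,\qquad 
v_{12}=\left(\frac2{s_1^2}-\frac1{s_2^2}\right)\frac{\cos\phi}{s_1}-\frac{\cos2\phi}{s_1^2s_2}+\cdots,
$$

where the dots contain only harmonics other than 1 and 2. Using Eq. (8),

$$
\langle v_{03}\rangle=-\langle v_{01}(\phi-\alpha/2)\,u_{02}'(\phi)\rangle=\frac{4c^2-1}{8c^2s_1^4},\qquad 
\langle v_{01}v_{12}\rangle=\frac{4c^2-1}{4c^2s_1^4}.
$$

Since $Q=\langle v^2\rangle$, we have $Q_{13}=2\langle v_{03}\rangle+2\langle v_{01}v_{12}\rangle$, which is Eq. (14). It behaves as $9/(4\alpha^4)$ near zero, in agreement with Eq. (19).

(a) We have $\partial_Y^2Q(0,0)=2$. By the implicit function theorem and Eq. (18), $Q$ has a unique nearby critical point in $Y$. It is a strict minimum, located at

$$
Y_*(\beta)=-\tfrac12c_\eta\beta^{\eta+1}+O(\beta^{\eta+3}).
$$

Set $\mu=\alpha+Q(Y_*,\beta)$. The relation $b=\beta/\sqrt\mu$ is analytically invertible near zero. By Eq. (11), the curve is shearless, and $A_*=Y_*/\sqrt\mu$ gives Eq. (15). Theorem 1(a) completes the claim.

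(b) Insert Eq. (18) into Eq. (11).

(c) Let $\mathcal D$ be the Diophantine class $(\kappa/2,d+3)$, where $(\kappa,d)$ are the constants of $\omega$. A number within $\delta$ of $\omega$ can violate its inequalities only for $q\ge(\kappa/2\delta)^{1/(d+1)}$. Such numbers have total measure $o(\delta)$. Every interval $(\omega-\delta,\omega)$ therefore contains uncountably many points $\nu\in\mathcal D$.

The function $Q(Y,\beta;\nu)$ is continuous in $\nu\in\mathcal D$, by (i) and the uniform bounds of Lemma 2. Define

$$
\Delta(\beta,\nu)=2\pi(\nu-\omega)+Q(0,\beta;\nu)-Q(Y_*(\beta),\beta;\omega).
$$

Fix a small $\beta_1>0$. Since $Y_*(\beta_1)\neq0$ is a strict minimum, $\Delta(\beta_1,\omega)>0$. For $\nu\in\mathcal D$ slightly below $\omega$, we then have $\Delta(0,\nu)<0<\Delta(\beta_1,\nu)$, so $\Delta$ vanishes at some $\beta\in(0,\beta_1)$.

At this root, the zero-action curve of frequency $\nu$ and the shearless curve of frequency $\omega$ have the same $\mu$ and $\beta$. They belong to the same map. Different $\nu$ give different roots, because a map has only one KAM curve of zero action. The second curve has nonzero shear by Eqs. (11) and (18), since $c_\eta(\nu)$ is close to $c_\eta(\omega)$. Theorem 1(b) applies to it. ∎

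Theorem 3 extends in two directions. First, $A_*(b)$ is analytic and not identically zero. Along any real-analytic continuation of the shearless family to larger amplitude, it can vanish only at isolated values of $b$.

Second, Theorem 1, Lemma 2, and Eq. (11) hold for any real trigonometric polynomial $g$ of zero mean. Suppose that its zero-mean primitive $G$ has a nonzero odd moment. Lemma 3 then shows that $\partial_YQ(0,\beta)\not\equiv0$ for all but finitely many Diophantine frequencies modulo one. For every such forcing and every remaining frequency, the shearless curve at small $b\ne0$ is not a limit of attractors.

## VII. Conclusions

Weak dissipation turns a KAM curve of the Labyrinthic map into an attractor exactly when the curve has zero action. For odd $\eta$, symmetry forces this curve to be shearless, so the shearless attractor exists at every amplitude at which the symmetric KAM curve does. For even $\eta$, the shearless curve has action of order $b^{\eta+1}$, and the selected curve has shear of the same order. This includes all algebraic irrational frequencies, and so all noble ones. For either parity, dissipation shifts the winding number at first order.

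These effects are small at the parameters $a=0.4$, $b=0.07$ of Ref. [8]. The leading term of Eq. (15) is about $1.6\times10^{-4}$ for $\eta=2$. That of Eq. (12) gives a frequency shift of about $-10^{-4}$ for $\eta=3$ and $\gamma=0.1$. These values are only indicative, but they are consistent with the three-digit agreement of winding numbers reported there.

We have not made the smallness thresholds for $\gamma$ and $b$ explicit, nor determined the finite exceptional set for even $\eta\ge4$. The chaotic attractors and shrimp structures of Ref. [8] lie outside the regime treated here.
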